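\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\r{{\bf r}}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Exact single shots of many-boson states in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf An image of an ultracold Bose gas is one random draw from the
$N$-particle probability density. Such single shots can contain structure,
for example interference fringes, that is absent from the mean density
\cite{JY,CD}. Sakmann and Kasevich gave an exact algorithm that simulates them
for any state of $N$ bosons in $M$ orbitals \cite{SK}. It removes one particle
at a time and, for fixed $M$, takes of order $N^M$ operations per shot. Here we
prove that the exponent can be lowered to one. For every fixed $M$, after a
polynomial preprocessing of the state, an exact shot takes an expected number
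of operations that is linear in $N$ up to logarithmic factors. If the
preprocessing is restricted to be nearly linear in the number $D\sim N^{M-1}$
of expansion coefficients, a shot takes about $N+\sqrt D$ operations for
arbitrary orbitals, and about $N$ under a nondegeneracy condition on the
orbitals. In the latter case both costs are optimal up to logarithmic factors.
The algorithm assembles a shot from logarithmically many mean-field shots and
needs only a small part of phase space to make the result exact.}
\end{abstract}
\maketitle

We begin with the cost of the existing method. Consider a normalized state
$|\Psi\rangle=\sum_{\vec n}C_{\vec n}|\vec n\rangle$ of $N$ bosons in
orthonormal orbitals $\phi_1,\dots,\phi_M$, as produced for instance by the
multiconfigurational time-dependent Hartree method for bosons \cite{MCTDHB}.
There are $D_n=\binom{n+M-1}{n}$ configurations of $n$ bosons, and we write
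$D=D_N$. For a list $R=(\r_1,\dots,\r_k)$ of detected positions, let
\begin{equation}
\Psi_R=\Psi(\r_1,\dots,\r_k,\,\cdot\,),\qquad P(R)=\|\Psi_R\|^2
\end{equation}
be the unnormalized state of the remaining bosons and the probability density
of $R$. A single shot is a list of length $N$ drawn from $P$. The algorithm of
Ref.~\cite{SK}, which generalizes that of Ref.~\cite{JY}, recomputes all
coefficients of $\Psi_R$ after each detection. For fixed $M$ this takes
$\Theta(\sum_{n\le N}D_n)=\Theta(N^M)$ operations in every shot.

Sequential detection has remained the standard exact method \cite{RMP}. It
also underlies the $O(N^2)$ simulation of symmetric qubit states \cite{HS}.
Exact boson samplers treat a single configuration \cite{CC,BO} or structured
superpositions \cite{SWE}. For a general state we know of no exact sampler with
an exponent below $M$. A cheaper, approximate method is due to Karkuszewski
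\cite{Kar}. To each unit vector $z\in\mathbb C^M$ belong an orbital
$\phi_z=\sum_jz_j\phi_j$ and a condensate $|z;N\rangle=\phi_z^{\otimes N}$. One
draws $z$ from the Husimi distribution, proportional to
$|\langle z;N|\Psi\rangle|^2$, and then draws all positions independently from
$|\phi_z|^2$. This does not give the correct counting statistics. For
$|N/2,N/2\rangle$ with nonoverlapping orbitals, every true shot has $N/2$ atoms
on each side, whereas the approximation gives this outcome with probability
$O(N^{-1/2})$.

Our result keeps exactness. We count operations on real numbers, and $\Ot$
hides powers of $\log N$; see Methods for the conventions. We call the orbitals
\emph{resolving} if, for all unit vectors $z,z',x$, the equality
$|\phi_z|=|\phi_{z'}|$ almost everywhere on $\{\phi_x\ne0\}$ implies that $z$
and $z'$ differ only by a phase.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $M\ge2$. For all coefficients
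$C_{\vec n}$ and all orthonormal orbitals, independent shots distributed
exactly according to $|\Psi|^2$ can be generated at the following costs.}
\begin{enumerate}
\item[(i)] \emph{After a preprocessing of $\Ot(D)$ operations, each shot takes
$\Ot(N+\sqrt D)$ expected operations.}
\item[(ii)] \emph{For resolving orbitals the same algorithm takes $\Ot(N)$
expected operations per shot.}
\item[(iii)] \emph{For arbitrary orbitals, after a preprocessing polynomial in
$N$, each shot takes $\Ot(N)$ expected operations.}
\end{enumerate}
\emph{The preprocessing uses only the coefficients. The implied constants
depend only on $M$, except in (ii), where they also depend on the orbitals.}
\medskip

Writing down a shot takes $N$ operations, so the cost per shot in (ii) and
(iii) is optimal up to logarithms. Moreover, unless all orbitals have the same
modulus, any exact sampler must in the worst case read $\Omega(D)$ coefficients
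before its first shot. The preprocessing in (i) and (ii) is therefore nearly
optimal too. Table~\ref{tab} compares the exponents. All proofs are given in
Methods.

\begin{table}[ht]
\caption{Operations per shot for fixed $M$, up to constant and logarithmic
factors.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & Preprocessing & $M=2$ & $M=3$ & $M=4$ & General $M$\\ \hline
Sequential detection \cite{SK} & none & $N^2$ & $N^3$ & $N^4$ & $N^M$\\
(i) any orbitals & $D$ & $N$ & $N$ & $N^{3/2}$ & $N+N^{(M-1)/2}$\\
(ii) resolving orbitals & $D$ & $N$ & $N$ & $N$ & $N$\\
(iii) any orbitals & polynomial & $N$ & $N$ & $N$ & $N$
\end{tabular}
\end{ruledtabular}
\end{table}

The algorithm detects half of the remaining atoms at once. It proposes such a
block by a discrete version of Karkuszewski's rule and then accepts or rejects
it. The acceptance probability is at least $2^{-M-1}$ for every state and every
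$N$. The reason is an operator form of the quantum de Finetti theorem, which
was made explicit by Ye, Bergh and Datta \cite{YBD} and goes back to
Ref.~\cite{CKMR}. Rejection sampling from the components of a superposition has
also been used by Dias and K\"onig \cite{DK}, with a bound on the number of
trials that grows with the number of components. Here a whole shot needs
$O(\log N)$ trials.

The main work is to carry out a trial without going through the whole wave
function. Detecting $R$ multiplies the amplitude of the condensate $z$ by
\begin{equation}
V_R(z)=\prod_{i=1}^k\phi_z(\r_i).
\end{equation}
That detections localize $z$ is familiar from particular cases
\cite{JY,CD,Kar}. We prove a bound that holds for all orbitals and every list
$R$: on the scale that matters for sampling, $V_R$ is negligible outside a
fraction $\Ot(k^{-(M-1)/2})$ of phase space. Roughly speaking, a density
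measurement always fixes at least half of the phase space coordinates. Only
$\Ot(\sqrt D)$ condensates survive, and we show how to find them and evaluate
$V_R$ on them at a comparable cost. We also show that $V_R$ is close to a short
linear combination of functions from a fixed dictionary of polynomial size,
which gives (iii). These approximations come with error bars and serve only to
decide comparisons with random numbers. The rare undecided comparisons are
repeated exactly, so the shots carry no error.

Let us see what this means for the systems studied in Ref.~\cite{SK}.
Interfering and stirred condensates were described there with two orbitals.
For $M=2$, and also for $M=3$, part (i) already gives nearly linear cost
without any assumption. Collisions of attractive condensates were described
with four orbitals, and (i) lowers the exponent from $4$ to $3/2$. Part (ii)
applies whenever the orbitals are real analytic on a connected domain and the
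products $\phi_i^*\phi_j$ are linearly independent. Indeed, $\phi_x$ then
vanishes only on a null set, and $|\phi_z|^2$ determines $zz^\dagger$. Examples
are the span of two colliding packets $e^{-(x\mp x_0)^2/2\mp ipx}$ with
$x_0,p\neq0$, and the vortex orbitals $(x+iy)^je^{-(x^2+y^2)/2}$ with
$0\le j<M$. Since the preprocessing does not involve the orbitals, it can be
reused after time of flight or any other single-particle evolution.

These results concern the growth of the cost with $N$ at fixed $M$. The
constants and the powers of $\log N$ are large and grow with $M$, and the
degree of the polynomial in (iii) is exponential in $M$. We have not
implemented the algorithm and make no claim about the particle number at which
it overtakes sequential detection.

\section*{Methods}

\subsection*{Conventions.}
One operation is a memory access, an arithmetic operation or comparison of real
numbers, an evaluation of an elementary function, the rounding of a number of
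size $N^{O(1)}$, or the generation of a uniform random number. We also count as
one operation drawing a position from a given $|\phi_z|^2$ and reading the row
vector $f(\r)=(\phi_1(\r),\dots,\phi_M(\r))$ there. On a grid of $G$ pixels
this takes $O(\log G)$ steps by bisection, once the cumulative sums of
$f^\dagger f$ have been stored in $O(G)$ steps.

Throughout, $N\ge2$ and
\begin{equation}\label{eta}
m=M-1,\qquad \eta=N^{-2M^2-7M},\qquad t=\sqrt{2\ln(1/\eta)}=\Ot(1).
\end{equation}
Phase space is the unit sphere of $\mathbb C^M$ modulo phases. It carries the
invariant probability measure $dz$ and the distance
$d(z,z')=\min_\theta\|z-e^{i\theta}z'\|$. A ball of radius $s$ has measure
$O(s^{2m})$. We use the standard relations
\begin{equation}\label{coh}
D_n\int|z;n\rangle\langle z;n|\,dz=1,\qquad
|\langle z;n|z';n\rangle|=\bigl(1-\tfrac12d(z,z')^2\bigr)^n\le e^{-nd(z,z')^2/2},
\end{equation}
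where $1$ is the identity on the space of $n$ bosons in the $M$ orbitals.

\subsection*{Condensate grid.}
For $0\le n\le N$ we construct a set $X_n$ of $\Ot(D_n)$ unit vectors, called
nodes, with weights $w_x>0$ such that
\begin{equation}\label{frame}
T_nc=\sum_{x\in X_n}c_x\sqrt{w_x}\,|x;n\rangle
\quad\text{satisfies}\quad \|T_nT_n^\dagger-1\|\le\eta .
\end{equation}
In particular $w_x\le2$. The use of annular sectors and Fourier transforms
below resembles Moroz's scheme for polynomials in one variable \cite{Moroz}.

Divide phase space into $M$ charts according to the component of $z$ with the
largest modulus. In each chart, up to the order of the components,
$z\propto(1,\zeta)$ with $\zeta\in\mathbb C^m$ and $|\zeta_a|\le1$, and
$dz=m!\,\pi^{-m}(1+\|\zeta\|^2)^{-M}d^{2m}\zeta$. At level $j=0,1,\dots$, cut
the unit disc into $2^j$ annuli of equal width, and cut the $l$th annulus into
$2^{\lceil\log_2l\rceil}$ equal sectors. A \emph{cell} is a product of $m$
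sectors. Each cell is a union of $O(1)$ cells of the next level. The cells of
level $j$ have diameter at most $s=\mathrm{const}\cdot2^{-j}$ and measure
$\Omega(s^{2m})$. We stop at the first level with
$s\le s_0/\sqrt{n+1}$, where $s_0$ is a small constant.

On a cell of the last level, write $\zeta_a=\rho_ae^{i\theta_a}$ and rescale
the $2m$ polar coordinates to $[-1,1]$. Apply Fej\'er's $q$-point rule in each
of them to the integral in (\ref{coh}). This rule has explicit positive weights
and is exact for polynomials of degree below $q$ \cite{DR}. It defines the
nodes and the weights.

To prove (\ref{frame}), take a matrix element between two unit vectors. Apart
from $D_n$, a constant and the polar Jacobian, the integrand is
\[
A(\zeta)A'(\zeta')\,(1+\zeta\cdot\zeta')^{-n-M},\qquad
\zeta'_a=\rho_ae^{-i\theta_a},
\]
where $A$ and $A'$ are polynomials obeying
$|A(\zeta)|,|A'(\zeta)|\le(1+\|\zeta\|^2)^{n/2}$. Continue the rescaled
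coordinates to complex values of modulus at most $2$. Both $\zeta$ and
$\zeta'^*$ stay within $O(s)$ of the center of the cell, so
\[
|1+\zeta\cdot\zeta'|\ge\bigl(1-O(s^2)\bigr)
(1+\|\zeta\|^2)^{1/2}(1+\|\zeta'\|^2)^{1/2}.
\]
Since $ns^2\le s_0^2$, the integrand including the Jacobian is analytic and
$O(s^{2m})$ on this polydisc. By Cauchy's estimate, the Taylor terms that have
degree at least $q$ in some variable sum to $O(2^{-q}s^{2m})$ on the cell. All
other terms are integrated exactly. The total error is $O(D_n2^{-q})$, which is
at most $\eta$ for a suitable $q=O(\log N)$.

Next we compute every entry of $T_N^\dagger\Psi$ to within $O(\eta)$ in a total
of $\Ot(D)$ operations. We have
\[
\langle x;N|\Psi\rangle=\sum_{\vec n}C_{\vec n}\sqrt{\mu_x(\vec n)}\,
e^{-i\sum_jn_j\arg x_j},
\]
where $\mu_x$ is the multinomial distribution with probabilities $|x_j|^2$. By
Hoeffding's inequality, $\mu_x$ has mass $O(\eta^2)$ outside the box
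$\bigl|n_j-N|x_j|^2\bigr|\le t\sqrt N$. By the Cauchy--Schwarz inequality,
keeping only the $\Ot(N^{m/2})$ configurations in this box causes an error
$O(\eta)$. Group the nodes by chart, by radii and by their angular offsets
within a sector. There are $\Ot(N^{m/2})$ groups. Within a group $\mu_x$ is
fixed, and the angles form a shifted regular grid of $O(N^{m/2})$ points. After
absorbing the shift into the coefficients and reducing the $n_j$ modulo the
side lengths of the grid, one fast Fourier transform evaluates the whole group
in $\Ot(N^{m/2})$ operations. The total is $\Ot(N^m)=\Ot(D)$.

\subsection*{Block algorithm.}
Suppose that $R$ has been drawn and $n$ bosons remain. Define
\begin{equation}\label{cR}
c^R=T_n^+\Psi_R,\qquad T_n^+=T_n^\dagger(T_nT_n^\dagger)^{-1}.
\end{equation}
By (\ref{frame}), $T_nc^R=\Psi_R$, $\|T_n^+-T_n^\dagger\|=O(\eta)$ and
\begin{equation}\label{norm}
(1-\eta)\|c^R\|^2\le P(R)\le(1+\eta)\|c^R\|^2 .
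\end{equation}
Put $n'=\lfloor n/2\rfloor$ and $b=n-n'$. For a block $B$ of $b$ positions, let
$RB$ be the concatenated list. Fix an order of the nodes and set
\begin{equation}\label{FZ}
F_y(R)=\sum_{y'\le y}|c^R_{y'}|^2,\qquad
Z(R,B)=\sum_{y\in X_n}|c^R_y|^2\,|V_B(y)|^2 .
\end{equation}
A \emph{trial} uses independent uniform numbers $\xi,\xi'\in[0,1]$ and has
three steps.
\begin{enumerate}
\item Find by bisection the first $y\in X_n$ with $F_y(R)\ge\xi\|c^R\|^2$.
\item Draw the $b$ positions of $B$ independently from $|\phi_y|^2$.
\item Accept $B$ if $\xi'\,2^MZ(R,B)\le P(RB)$.
\end{enumerate}
Starting from the empty list, we repeat trials until a block is accepted,
append that block to $R$, and continue until no bosons remain. There are
$\lfloor\log_2N\rfloor+1$ such stages.

To see that the output has the correct distribution, write
\[
\Psi_{RB}=\sum_{y\in X_n}c^R_yV_B(y)\sqrt{w_y}\,|y;n'\rangle .
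\]
Tracing $b$ particles out of $T_nT_n^\dagger\le1+\eta$ and using (\ref{coh})
gives
\[
\sum_{y\in X_n}w_y|y;n'\rangle\langle y;n'|\le(1+\eta)\frac{D_n}{D_{n'}}
=(1+\eta)\prod_{j=1}^m\frac{n+j}{n'+j}\le2^M .
\]
Hence $P(RB)\le2^MZ(R,B)$, which is the form of the de Finetti inequality
\cite{CKMR,YBD} that we need. A proposed block has density
$Z(R,B)/\|c^R\|^2$. The density for proposing and accepting $B$ is therefore
$P(RB)/(2^M\|c^R\|^2)$. It follows that the accepted block has the conditional
density $P(RB)/P(R)$. By (\ref{norm}), each trial succeeds with probability at
least $2^{-M-1}$.

\subsection*{Balanced factors.}
We need a scale against which errors in $V_R$ can be measured. For an
$M\times M$ density matrix $\sigma$, put $p_\sigma(\r)=f(\r)\sigma
f(\r)^\dagger$. For a list of length $k$, define
\[
\Lambda(R)=\max_\sigma\prod_{i=1}^kp_\sigma(\r_i).
\]
Then
\begin{equation}\label{Lam}
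\Lambda(RB)\le\Lambda(R)\Lambda(B),\qquad
\int\Lambda(R)\,dR\le(k+1)^{M^2}.
\end{equation}
The first bound is immediate. The second is the postselection argument of
Ref.~\cite{CKR}. The $k$th tensor power of a purification of $\sigma$ lies in
the symmetric subspace of $(\mathbb C^{M^2})^{\otimes k}$, whose dimension is at
most $(k+1)^{M^2}$. Thus every $\sigma^{\otimes k}$ is bounded by the partial
trace of the projector onto this subspace. Since $\int f^\dagger f\,d\r=1$, the
integral of $\Lambda$ is at most the trace of that projector.

Now let $1\le k\le N$ and $f_i=f(\r_i)\ne0$, as is almost surely the case. In
$\Ot(k)$ operations we can find linear forms $\ell_i$ and a number
$\lambda_R>0$ such that
\begin{equation}\label{bal}
V_R=\lambda_R\prod_{i=1}^k\ell_i,\qquad
\sum_i\ell_i^\dagger\ell_i\le k,\qquad
\|\ell_i\|^2\ge\frac1{M+2},\qquad
\lambda_R^2\le e^{M+1}\Lambda(R).
\end{equation}
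This normalization is known from maximum-likelihood tomography \cite{Hradil}
and from relaxations of positive semidefinite permanents \cite{perm}. To
compute it, consider
\[
\mathcal L(\sigma)=\ln\det\sigma+\sum_i\ln p_\sigma(\r_i).
\]
At the maximum $\sigma_*$ over density matrices, the gradient
$\sigma_*^{-1}+\sum_if_i^\dagger f_i/p_{\sigma_*}(\r_i)$ is a multiple of the
identity. Taking the trace against $\sigma_*$ shows that the multiple is $k+M$.
In particular $\sigma_*\ge1/(k+M)$.

The density matrices with $\sigma\ge1/(2k+2M)$ form a convex set of fixed
dimension that contains a ball of constant radius. On this set $\mathcal L$
varies by $\Ot(k)$. The ellipsoid method therefore maximizes $\mathcal L$ to
any inverse polynomial accuracy with $O(\log N)$ evaluations of $\mathcal L$
and its gradient \cite{Bubeck}, each costing $O(k)$. The term $\ln\det\sigma$
gives $\mathcal L(\sigma_*)-\mathcal L(\sigma)\ge\frac12\|\sigma-\sigma_*\|^2$.
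We thus obtain a $\sigma$ with $\|\sigma-\sigma_*\|\le(k+M+1)^{-2}$. It
satisfies $\sigma\ge\frac{k+M}{k+M+1}\sigma_*$, and so
$\sum_if_i^\dagger f_i/p_\sigma(\r_i)\le k+M+1$. All of (\ref{bal}) now holds
for
\[
\ell_i=\Bigl(\frac{k}{(k+M+1)\,p_\sigma(\r_i)}\Bigr)^{1/2}f_i,\qquad
\lambda_R^2=\Bigl(1+\frac{M+1}k\Bigr)^k\prod_ip_\sigma(\r_i).
\]
For the empty list we put $V_\emptyset=\lambda_\emptyset=\Lambda(\emptyset)=1$.

\subsection*{Localization.}
Let $W$ be the $(k+M)\times M$ matrix whose rows are the $\ell_i$, followed by
the rows of $(k-\sum_i\ell_i^\dagger\ell_i)^{1/2}$. Then $W^\dagger W=k$. Let
$g$ be the vector of $k$ ones followed by $M$ zeros. Define
\[
\delta(z)=\bigl\|\,|Wz|-g\,\bigr\|,
\]
where the modulus is taken entry by entry. This function is phase invariant and
has Lipschitz constant $\sqrt k$. For unit $z$,
\begin{equation}\label{delta}
\delta(z)^2=\Bigl(k-\sum_i|\ell_i(z)|^2\Bigr)+\sum_i\bigl(|\ell_i(z)|-1\bigr)^2
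=2\sum_i\bigl(1-|\ell_i(z)|\bigr).
\end{equation}
Since $a\le e^{a-1}$, we obtain
\begin{equation}\label{decay}
|V_R(z)|\le\lambda_R\,e^{-\delta(z)^2/2}.
\end{equation}
Thus $|V_R|\le\eta\lambda_R$ outside the set $E$ of unit vectors with
$\delta\le t$. The central estimate is that, for every $s>0$,
\begin{equation}\label{vol}
\int_{\delta(z)\le s\sqrt k}dz=O(s^m),
\end{equation}
with a constant that depends only on $M$.

To prove it we may assume $s\le1$. Let
$K=\{z\in\mathbb C^M:\|z\|\le1,\ \delta(z)\le2s\sqrt k\}$. If a unit vector
contributes to (\ref{vol}), its multiples of length between $1-s$ and $1$ lie in
$K$. It therefore suffices to show that $K$ has Lebesgue volume $O(s^M)$.

Let $e_i$ be the rows of the isometry $W/\sqrt k$. Choose a random set $I$ of
$M$ rows with probability $|\det(e_i)_{i\in I}|^2$. By the Cauchy--Binet
formula these probabilities sum to one, and row $i$ is included with
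probability $1-\det(1-e_i^\dagger e_i)=\|e_i\|^2$. For fixed $z\in K$ this gives
\[
\mathbb E\sum_{i\in I}\frac{\bigl(|e_iz|-g_i/\sqrt k\bigr)^2}{\|e_i\|^2}
\le\frac{\delta(z)^2}k\le4s^2 .
\]
Let $K_I$ be the part of the unit ball where every term of this sum is at most
$16s^2$. By Markov's inequality, each $z\in K$ lies in $K_I$ with probability
at least $3/4$. On $K_I$, each of the $M$ complex coordinates $e_iz/\|e_i\|$,
$i\in I$, is confined to an annulus of width at most $8s$ in the unit disc.
Changing to these coordinates gives
\[
\operatorname{vol}K_I\le(16\pi s)^M\,
\frac{\prod_{i\in I}\|e_i\|^2}{|\det(e_i)_{i\in I}|^2}.
\]
The determinants cancel in the average over $I$. Since $\sum_i\|e_i\|^2=M$,
\[
\tfrac34\operatorname{vol}K\le\mathbb E\operatorname{vol}K_I
\le(16\pi s)^M\sum_I\prod_{i\in I}\|e_i\|^2\le(16\pi s)^M\frac{M^M}{M!}.
\]
This proves (\ref{vol}).

\subsection*{Finding the relevant condensates.}
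Let $k\ge n/2$. We list a set of $\Ot(\sqrt{D_n})$ nodes that contains
$X_n\cap E$, using $\Ot(k+\sqrt{D_n})$ operations. One evaluation of $\delta$
costs $O(k)$, which is too much to spend on each cell. For each level, with
diameter bound $s$, we use instead
\[
\Gamma_s(z)=\Bigl(k-\sum_i|\ell_i(z)|^2\Bigr)
+\sum_i\frac{\bigl(|\ell_i(z)|^2-1\bigr)^2}{(1+s\|\ell_i\|)^2}.
\]
This is a quartic polynomial in $z$ and $z^*$. Its coefficients are computed
once in $O(k)$ operations, and each evaluation then costs $O(1)$. Starting at
level zero, keep a cell with center $z$ if
\begin{equation}\label{test}
\Gamma_s(z)\le(2+t)^2\,(t+s\sqrt k)^2,
\end{equation}
and examine only the children of kept cells. The output consists of the nodes
in the kept cells of the last level.

A cell that meets $E$ is always kept. Its center satisfies
$\delta(z)\le t+s\sqrt k$ and $|\ell_i(z)|\le1+t+s\|\ell_i\|$. The second bound
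gives $|\ell_i(z)|+1\le(2+t)(1+s\|\ell_i\|)$. Hence
$\Gamma_s(z)\le(2+t)^2\delta(z)^2$, and (\ref{test}) holds.

Conversely, for $a,\beta\ge0$,
\[
(a-1)^2\le4\,\frac{(a^2-1)^2}{(1+\beta)^2}+\beta^2 .
\]
The first term suffices if $1+\beta\le2(a+1)$, and otherwise $\beta>|a-1|$.
Taking $a=|\ell_i(z)|$ and $\beta=s\|\ell_i\|$, and using
$\sum_i\|\ell_i\|^2\le Mk$, we find $\delta^2\le4\Gamma_s+Mks^2$. Because
$k\ge n/2$, we have $s\sqrt k=\Omega(1)$ at every level. Therefore
\begin{equation}\label{kept}
\delta=\Ot(s\sqrt k)\quad\text{throughout every kept cell.}
\end{equation}
By (\ref{vol}), the kept cells of one level have total measure $\Ot(s^m)$.
Their number is thus $\Ot(s^{-m})=\Ot(\sqrt{D_n})$. There are $O(\log N)$
levels, and each cell of the last level holds $\Ot(1)$ nodes. This gives the
stated cost.

\subsection*{Evaluating the product.}
In $\Ot(k)$ operations we construct a function $\widehat V_R$ that can be
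evaluated in $\Ot(1)$ operations and satisfies
\begin{equation}\label{Vhat}
|\widehat V_R(z)-V_R(z)|\le\eta\lambda_R\quad\text{for all unit }z .
\end{equation}
As in Barvinok's method \cite{Barv}, we expand a logarithm away from its zeros.
We first choose coordinates in which all factors vary slowly.

Apply the Gram--Schmidt procedure to the $k+M$ forms
$\ell_1,\dots,\ell_k,z_1,\dots,z_M$, each time selecting the form with the
largest residual. In the basis of the $M$ selected residuals, every form has
coefficients of modulus at most one. The selected forms are related to these
residuals by a triangular matrix with unit diagonal and entries of modulus at
most one, whose inverse is $O(1)$. Let $U$ be the matrix of the selected forms.
Then
\begin{equation}\label{U}
\|\ell_iU^{-1}\|=O(1),\quad \|U^{-1}\|=O(1),\quad \|U\|=O(\sqrt N),\quad
\|Uz\|=O(t)\ \text{ for }z\in E .
\end{equation}
Round the entries of $U$ to a square lattice with a sufficiently small constant
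spacing. Since $\|U^{-1}\|=O(1)$, this multiplies $U$ from the left by a matrix
within distance $1/2$ of the identity, so (\ref{U}) remains true. From now on
we regard the $\ell_i$ as linear forms in $u=Uz$.

Choose a constant $h>0$, depending only on $M$, such that
$|\ell_i(u)|\le1/8$ whenever all $|u_a|\le2h$. Tile $\mathbb C^M$ by half-open
cubes of side $h$. Consider only the $\Ot(1)$ cubes that meet the ball
$\|u\|=O(t)$ of (\ref{U}). In a cube with center $u_0$, call the index $i$
exceptional if $|\ell_i(u_0)|<1/2$. If the cube contains $Uz$ with $z\in E$,
each exceptional index contributes at least $(3/8)^2$ to (\ref{delta}). There
are then at most $8t^2$ of them. Discard the cubes that have more, and set
$\widehat V_R=0$ outside the remaining cubes. There (\ref{Vhat}) follows from
(\ref{decay}).

In a remaining cube we have the identity
\[
V_R=p(u)\exp\sum_{i\ \mathrm{not\ exc.}}
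\ln\Bigl(1+\frac{\ell_i(u-u_0)}{\ell_i(u_0)}\Bigr),\qquad
p(u)=\lambda_R\prod_{i\ \mathrm{exc.}}\ell_i(u)
\prod_{i\ \mathrm{not\ exc.}}\ell_i(u_0).
\]
The ratios have modulus at most $1/4$ on the polydisc of radius $2h$ around
$u_0$. Truncating each logarithm at order $q$ changes their sum by at most
$k4^{-q}$. Let $S(u)$ be the truncated sum, and put
\begin{equation}\label{pS}
\widehat V_R=p(u)\,e^{S(u)},\qquad\text{where }|S|\le k\text{ on the polydisc.}
\end{equation}
For a suitable $q=O(\log N)$ the relative error is at most $\eta$. Together
with $|V_R|\le\lambda_R$ this gives (\ref{Vhat}). The polynomials $p$ and $S$
have degree $O(\log N)$ in $M$ variables. They have $\Ot(1)$ coefficients,
which are computed in $\Ot(k)$ operations per cube.

\subsection*{Cost of a trial.}
The preprocessing for (i) builds the grids for the $O(\log N)$ values of $n$
that occur. It also stores the approximation to $T_N^\dagger\Psi$ obtained
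above, which equals $c^\emptyset$ to within $O(\eta)$ in each entry, and the
corresponding partial sums $F_y(\emptyset)$. This takes $\Ot(D)$ operations.

For any list $R$ that leaves $n$ bosons, the identity $\Psi=T_Nc^\emptyset$
gives
\begin{equation}\label{lin}
c^R=\sum_{x\in X_N}c^\emptyset_x\,V_R(x)\sqrt{w_x}\;T_n^+|x;n\rangle .
\end{equation}
The component $y\in X_n$ of $T_n^+|x;n\rangle$ equals
$\sqrt{w_y}\,(y^\dagger x)^n+O(\eta)$. By (\ref{coh}) it is $O(\eta)$ unless
$d(x,y)\le t/\sqrt n$. For each $x$ only $\Ot(1)$ nodes $y$ satisfy this
condition. They are found by descending through the cells whose centers are
within $s+t/\sqrt n$ of $x$, of which there are $\Ot(1)$ per level. For $n=0$
we use all the $\Ot(1)$ nodes.

Every nonempty list $R$ or $RB$ in the algorithm has length at least $N/2$.
The search on $X_N$ therefore leaves $\Ot(\sqrt D)$ nodes $x$. On these nodes
we replace $V_R$ by $\widehat V_R$, and on the others by zero. Each of the
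$\Ot(D)$ terms in a component of (\ref{lin}) is $O(\lambda_R)$ and is changed
by $O(\eta\lambda_R)$ by all these approximations together. In
$\Ot(N+\sqrt D)$ operations we thus obtain a sorted sparse vector that agrees
with $c^R$ to within $\Ot(D\eta)\lambda_R$ in every component. The same applies
to $c^{RB}$, and (\ref{norm}) then yields $P(RB)$. Since $b\ge n/2$, the search
on $X_n$ and (\ref{Vhat}) also give a sparse approximation of $V_B$.

Insert these approximations into (\ref{FZ}). At a cost of $\Ot(N+\sqrt D)$ per
trial we obtain the numbers needed in steps 1 and 3, with computable error bars
\begin{equation}\label{bars}
F_y(R)\pm\varepsilon\lambda_R^2,\qquad
Z(R,B)\pm\varepsilon\lambda_R^2\lambda_B^2,\qquad
P(RB)\pm\varepsilon\lambda_{RB}^2,\qquad \varepsilon=\Ot(D^3\eta).
\end{equation}
The squared norm $\|c^R\|^2$ is the last of the $F_y(R)$.

\subsection*{Exactness.}
We use the error bars as in the squeeze method of random variate generation
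\cite{Dev}. If (\ref{bars}) decides a comparison in step 1 or 3, we take that
decision. Otherwise we compute the quantities involved exactly and compare them
using the same $\xi$ or $\xi'$. The exact computation applies the field
operators one at a time, as in Ref.~\cite{SK}, and evaluates (\ref{cR}) and
(\ref{FZ}) by dense linear algebra. It takes $\Ot(D^3)$ operations. Every
decision agrees with that of the ideal block algorithm, so the output is exact.

It remains to bound the frequency of exact computations. Fix $R$ and consider
one trial. Step 1 is undecided only if $\xi\|c^R\|^2$ lies within
$O(\varepsilon\lambda_R^2)$ of one of the $\Ot(D)$ numbers $F_y(R)$. By
(\ref{norm}) and (\ref{bal}), this has probability
$\Ot(D\varepsilon)\Lambda(R)/P(R)$. Given $B$, step 3 is undecided with
probability $O(\varepsilon)\Lambda(R)\Lambda(B)/Z(R,B)$. We average this over
the proposal density $Z(R,B)/\|c^R\|^2$ and use (\ref{Lam}). The result is
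$O(\varepsilon N^{M^2})\Lambda(R)/P(R)$.

The trials of a stage are independent given $R$, and their mean number is at
most $2^{M+1}$. The list $R$ has density $P(R)$, so averaging over $R$ cancels
the denominator, and (\ref{Lam}) applies once more. The expected number of
exact computations per shot is therefore $\Ot(D\varepsilon N^{2M^2})$. Their
expected cost is $\Ot(D^7N^{2M^2}\eta)=O(1)$ by (\ref{eta}). Since a shot needs
$O(\log N)$ trials on average, this proves (i).

\subsection*{Resolving orbitals.}
Let $\Pi(\r)=f^\dagger f/\|f\|^2$ where $f\neq0$. Let $Y$ range over the compact
set of matrices $vv^\dagger-v'v'^\dagger$ with $v,v'$ orthonormal. Then
$\Tr\Pi Y=(|\phi_v|^2-|\phi_{v'}|^2)/\|f\|^2$ lies in $[-1,1]$. For resolving
orbitals, compactness gives
\[
\gamma=\min_{\|x\|=1,\;Y}\int|\phi_x(\r)|^2\,\bigl(\Tr\Pi(\r)Y\bigr)^2d\r>0 .
\]
Call a block of $b$ positions good if $\sum_i(\Tr\Pi(\r_i)Y)^2\ge\gamma b/2$
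for all $Y$. Hoeffding's inequality, applied to the $M^4$ entries of
$\sum_i\Pi(\r_i)\otimes\Pi(\r_i)$, shows that a proposed block fails to be good
with probability $O(e^{-\kappa b})$. Here $\kappa>0$ depends only on $M$ and
$\gamma$.

Every list on which we run the search begins with a block that makes up at
least half of it. Suppose that this block is good, and let $z,z'$ be unit
vectors with $\delta(z),\delta(z')\le\Delta$. We can write
$zz^\dagger-z'z'^\dagger=d'Y$, where
$d'=(1-|z^\dagger z'|^2)^{1/2}\ge d(z,z')/\sqrt2$. Using (\ref{bal}) on the
left and the Cauchy--Schwarz inequality on the right, we find
\[
\frac{d'\,\gamma k}{4(M+2)}
\le d'\sum_i\|\ell_i\|^2\,|\Tr\Pi(\r_i)Y|
=\sum_i\Bigl||\ell_i(z)|^2-|\ell_i(z')|^2\Bigr|
\le2\Delta\cdot2\sqrt k .
\]
Thus $d(z,z')=O(\Delta/(\gamma\sqrt k))$. By (\ref{kept}), the kept cells of
each level lie in one ball of radius $\Ot(s)$. There are only $\Ot(1)$ of them,
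and the list is processed in $\Ot(k)$ operations.

A proposed block that is not good adds $\Ot(b^{m/2})$ operations to its trial.
The accepted first block fails to be good with probability
$O(2^{M+1}e^{-\kappa N/2})$, and it then adds $\Ot(\sqrt D)$ expected operations
to the shot. Both contributions are $\Ot(1)$ on average. This proves (ii).

\subsection*{Tabulation.}
For (iii) we replace the sums over nodes by table lookups. Put
$J=4\lceil N^{1/(8M)}\rceil$ and divide each cube on which (\ref{pS}) is used
into small cubes of side $h/J$. This gives $\Ot(J^{2M})=\Ot(N^{1/4})$ small
cubes. In one with center $u_1$, let $v=J(u-u_1)/h$, so that $|v_a|\le1$ on the
small cube.

The bound $|S|\le k$ holds on the polydisc $|v_a|\le J$. By Cauchy's estimate,
the coefficient of a monomial $v^\alpha$ in $S$ has modulus at most
$kJ^{-|\alpha|}$. Let $Q(v)$ consist of the terms of $S$ of degree at most
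$8M$, with their coefficients rounded to Gaussian integers. For $|v_a|\le2$ the
rounding errors add up to $O(1)$. The omitted terms add up to at most
\[
\sum_{|\alpha|>8M}k\,(2/J)^{|\alpha|}\le\sum_\alpha2^{-|\alpha|}=2^M .
\]
Hence $|e^{S-Q}|$ is bounded above and below by positive constants for
$|v_a|\le2$. A Taylor polynomial of degree $O(\log N)$ therefore approximates
$e^{S-Q}$ with relative error $\eta$ for $|v_a|\le1$. We multiply it by $p$.
All of this takes $\Ot(1)$ operations per small cube, because $S$ and $p$ are
already known. For all unit $z$ we obtain
\begin{equation}\label{dict}
V_R(z)=\sum_Ha_HH(z)+O(\eta\lambda_R),\qquad
H(z)={\bf 1}[Uz\in\text{small cube}]\;v^\alpha e^{Q(v)},
\end{equation}
with $\Ot(N^{1/4})$ terms.

A function $H$ is specified by the lattice matrix $U$, the small cube, the
exponent $\alpha$, and the $\binom{9M}{M}$ coefficients of $Q$. The entries of
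$U$ are $O(\sqrt N)$, and the coefficients of $Q$ are Gaussian integers of
modulus at most $N+1$. All possible $H$ thus belong to one dictionary of
polynomial size, which depends neither on $R$ nor on the orbitals. We add the
constant function $1=V_\emptyset$ to it.

For each $H$ and each $n$, let $c^H$ be the right-hand side of (\ref{lin}) with
$V_R$ replaced by $H$. The preprocessing tabulates
\[
\sum_{y'\le y}\bigl(c^{H_1}_{y'}\bigr)^*c^{H_2}_{y'}
\qquad\text{and}\qquad
\sum_{y'\in X_n}\bigl(c^{H_1}_{y'}H_3(y')\bigr)^*\,c^{H_2}_{y'}H_4(y')
\]
for all $y\in X_n$ and all dictionary functions $H_1,\dots,H_4$. This takes
polynomially many operations.

Since (\ref{lin}) is linear in $V_R$, inserting (\ref{dict}) turns each
$F_y(R)$, and also $\|c^{RB}\|^2$, into a sum of $\Ot(N^{1/2})$ table entries
with known coefficients. It turns $Z(R,B)$ into a sum of $\Ot(N)$ such entries.
The error in (\ref{dict}) is uniform in $z$, so the error bars (\ref{bars})
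hold as before. A trial now costs $\Ot(N)$ operations, and the argument for
exactness is unchanged. This proves (iii).

\subsection*{Lower bound.}
Let the state be given as an array of coefficients. Suppose that
$|\phi_1|\ne|\phi_2|$ on a set of positive measure, as is always the case for
resolving orbitals. Choose a region $\mathcal A$ with
$\int_{\mathcal A}(|\phi_1|^2-|\phi_2|^2)\,d\r=4\Delta>0$. For $j=1,2$, let
$\mathcal F_j$ be the family of single configurations with
$n_j\ge(1-\Delta)N$. Each family has $\Omega(D)$ members. The probability of
$\r_1\in\mathcal A$ for any member of $\mathcal F_1$ exceeds that for any
member of $\mathcal F_2$ by at least $2\Delta$.

Suppose that on every input an exact sampler reads at most $q$ coefficients on
average, preprocessing included, before it returns its first shot. Stop it if it
attempts more than $4q/\Delta$ reads. This changes any output probability by at
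most $\Delta/4$. Compare the stopped sampler with a run that uses the same
random numbers but in which every read returns zero. For a uniformly random
member of $\mathcal F_j$, the two runs differ with probability at most
$4q/(\Delta|\mathcal F_j|)$. If this were at most $\Delta/4$ for both families,
the two averaged probabilities of $\r_1\in\mathcal A$ would differ by at most
$\Delta$, a contradiction. Hence
$q>\Delta^2\min_j|\mathcal F_j|/16=\Omega(D)$.

\end{document}
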